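\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\im}{Im}
\newcommand{\ep}{\varepsilon}

\title{Sharp Response Laws for Hofstadter's Butterfly in AdS$_3$ Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda and Oz constructed a Harper model on the BTZ exterior and found numerically that larger horizons suppress its magnetic and Aharonov--Bohm response. We prove sharp laws for both effects. On a fine lattice the flux sensitivity is bounded above and below by constant multiples of $g^2/(1+g)^4$, where $g$ is the ratio of angular to radial hopping at the outer edge. It therefore falls as $r_h^{-4}$ for large horizon radius $r_h$. It also falls as $L^{-2}$ for large AdS radius $L$, so the reported trends reverse outside the scanned range. At half a flux quantum per plaquette we derive an exact formula for the Aharonov--Bohm free energy on a finite lattice and prove that it converges in the continuum limit, horizon included. On the full exterior the limit has a closed form at every temperature, and the ground-state stiffness is asymptotic to $(2/\pi^2L)\,e^{-\pi r_h/L}$. In a finite radial window of conformal length $Y$ the sharp exponent is $\pi^2/2Y$. We also show that the horizon closes every gap of the butterfly.
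\end{abstract}

\section{Introduction}

The Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ} is one of the few settings in which quantum matter near a horizon can be treated exactly. Its quasinormal modes \cite{BSS} and its scalar and spinor one-loop determinants \cite{MS,DHS,DD} are known in closed form. Flux-induced vacuum currents have also been computed in the related compactified Rindler and AdS geometries \cite{KSS,BSV}.

Lattice models give a second route to horizon physics. Position-dependent hopping imitates a redshift \cite{Morice}, and a square lattice with flux $\pi$ per plaquette carries staggered Dirac fermions \cite{Susskind}, also on curved backgrounds \cite{Boada,RL}. At general flux one meets the problem of Harper, Hofstadter, Aubry and Andr\'e \cite{Harper,Hofstadter,AA}. A version with power-law hopping separates spatially at the point where the local couplings are self-dual \cite{Li}, and it has recently been realized with cold atoms \cite{Chen}.

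Ikeda and Oz \cite{IO} joined these subjects by building a Harper model from the redshifted bond lengths of the BTZ cylinder. From scans of a $48\times48$ lattice they concluded that a larger AdS radius $L$ sharpens the butterfly, and that a larger horizon radius $r_h$ suppresses the magnetic and Aharonov--Bohm response. To our knowledge these scans are the only results on the model. They leave open how fast the responses decay, whether the trends continue beyond the scanned range, and what survives when the lattice is refined.

In this work we answer these questions for the same Hamiltonian and the same diagnostics. For the flux sensitivity $S$ and the flux-dependent part of the ground-state energy we prove, in limits specified below,
\begin{equation}
 S_\infty\asymp\frac{g^2}{(1+g)^4},
 \qquad
 E_{\rm GS}(\vartheta)-\overline{E}_{\rm GS}
 =\frac1{\pi^2L}\sum_{n\ge1}\frac{\cos n\vartheta}{n^2\sinh(\pi n r_h/L)} .
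\end{equation}
Here $\asymp$ means upper and lower bounds with constant factors, $g$ is the hopping anisotropy, and $\vartheta$ is the twist around the BTZ cycle. The second formula holds on the full exterior at half a flux quantum per plaquette.

Several ingredients are known. The limiting density of states follows from the method of Kac, Murdock and Szeg\H{o} \cite{KMS,BLM}. The continuum Dirac equation on BTZ is solved in \cite{BSS,DD}, and the scalar determinant at arbitrary temperature is computed in \cite{MS}. Our contributions are the two-sided law for $S$, the finite-lattice response formulas and bounds, the sharp exponent in a finite window, and the proof that the lattice response converges to that of the Dirac field. Convergence needs an argument because the hopping varies on the lattice scale near the horizon, however small the spacing is.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:setup} defines the diagnostics and limits. Section~\ref{sec:results} derives the results, and Section~\ref{sec:conclusion} discusses their scope. The two longer estimates are proved in the appendices.

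\section{BTZ lattice Hamiltonian}\label{sec:model}

\subsection{Geometry}

In the equal-area coordinate $x\ge0$, with $r(x)=\sqrt{x^2+r_h^2}$, the non-rotating BTZ metric is
\begin{equation}
 ds^2=-\frac{x^2}{L^2}dt^2+\frac{L^2}{r^2}dx^2+r^2d\phi^2 .
\end{equation}
The radial and angular speeds of light and the surface gravity are
\begin{equation}
 v_x(x)=\frac{x\,r(x)}{L^2},\qquad w(x)=\frac{x}{L\,r(x)},\qquad \kappa=\frac{r_h}{L^2}.
\end{equation}
We work in a window $0\le x\le X$ that includes the horizon. The optical distance to its outer edge and its conformal length are
\begin{equation}
 \sigma(x)=\int_x^X\frac{dx'}{v_x(x')},\qquad
 Y=\int_0^X\frac{w}{v_x}\,dx=\frac{L}{r_h}\arctan\frac{X}{r_h}.
\end{equation}
The distance $\sigma(x)$ diverges at the horizon. The length $Y$ is finite even for $X=\infty$, and it satisfies $w(X)\le\kappa Y$.

\subsection{Curved Harper model}

The lattice of \cite{IO} has $N$ rings at $x_n=(n+\frac12)a$, $n=0,\dots,N-1$, with $X=Na$. Each ring has $M$ sites with spacing $a_\phi=2\pi/M$. We take $N$ and $M\ge4$ even and set the charge to one. The hopping amplitudes between rings $n-1$ and $n$, and along ring $n$, are
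\begin{equation}
 t_n=\frac{v_x(na)}{a},\qquad \lambda_n=\frac{w_n}{a_\phi},\qquad w_n=w(x_n).
\end{equation}
Each plaquette carries flux $2\pi\alpha$, and a flux $\Phi$ threads the cycle. The twist is $\vartheta=\Phi-2\pi\nu$, with $\nu=0$ in the Ramond sector and $\nu=\frac12$ in the Neveu--Schwarz sector.

After an angular Fourier transform, the Hamiltonian $H$ is the direct sum of the chains\footnote{This is the transform of the two-dimensional Hamiltonian of \cite{IO}. The chain printed there writes the angular momentum as $\kappa_\phi/a_\phi$ and has the opposite sign of the cosine. For even $M$ that sign only relabels $\theta$.}
\begin{equation}
 (H(\theta)\psi)_n=-t_{n+1}\psi_{n+1}-t_n\psi_{n-1}
 -2\lambda_n\cos\!\big(\theta-2\pi\alpha(n+\tfrac12)\big)\psi_n ,
 \qquad \psi_{-1}=\psi_N=0,
\end{equation}
where $\theta$ runs over the $M$ solutions of $e^{iM\theta}=e^{-i\vartheta}$. The lattice is bipartite, so the spectrum of $H$ is symmetric about zero.

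\section{Diagnostics and limits}\label{sec:setup}

The flux sensitivity of \cite{IO} is
\begin{equation}
 S=\frac1{E_{\rm bw}}\,\frac1{NM}\sum_{m=1}^{NM}\std_\alpha E_m(\alpha).
\end{equation}
The $E_m$ are the sorted eigenvalues. We take $\alpha$ uniform on $[0,1]$, and $E_{\rm bw}$ is the largest $|E_m(\alpha)|$.

We study $S$ in the \emph{fine-lattice limit}: $N,M\to\infty$ at fixed $X$ and fixed $a/a_\phi$. In units of $t_N$, the radial and angular hoppings at $x=sX$ are $s\varrho(s)$ and $gs/\varrho(s)$, where
\begin{equation}
 \varrho(s)=\frac{r(sX)}{r(X)},\qquad g=\frac{a}{a_\phi}\,\frac{L}{r_h^2+X^2}.
\end{equation}
Thus $L$ enters the normalized spectrum only through $g$.

The cycle response is described by the free energy at half filling,
\begin{equation}
 F(\vartheta)=-T\,\Tr\log(1+e^{-H/T}),
\end{equation}
which becomes $E_{\rm GS}=-\frac12\Tr|H|$ at $T=0$. A bar denotes the average over $\vartheta$. The persistent current and the stiffness are
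\begin{equation}
 I=-\partial_\Phi F,\qquad D=\big|\partial_\Phi^2E_{\rm GS}\big|_{\Phi=0}.
\end{equation}
The quantity plotted in \cite{IO} is $D/E_{\rm bw}$. For these observables the \emph{continuum limit} means $a\to0$, $M\to\infty$ and $Na\to X\in(0,\infty]$, at arbitrary relative rates.

\section{Results}\label{sec:results}

\subsection{Limiting spectrum and closing of the gaps}

Let $U,V$ be the magnetic shifts on $\ell^2(\mathbb Z^2)$, with $UV=e^{2\pi i\alpha}VU$. Let $\tr$ be the trace per site, which is faithful on the algebra they generate. Define the flat Hofstadter operators
\begin{equation}
 h(s)=s\varrho(s)\,(U+U^\dagger)+\frac{gs}{\varrho(s)}\,(V+V^\dagger).
\end{equation}
For every $\alpha$ and $\Phi$, the distribution of the levels of $H/t_N$ converges in the fine-lattice limit to the distribution function
\begin{equation}
 \mathcal N_\alpha(E)=\int_0^1ds\;\tr\mathbf 1\big(h(s)\le E\big).
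 \label{eq:IDS}
\end{equation}

To prove this, expand $\Tr(H/t_N)^k$ in closed walks. For $M>k$ no walk winds around the cycle, so each walk has the same phase as in the plane. Its amplitudes differ by $O(k/N)$ from their values at the starting point, and only a fraction $O(k/N)$ of the walks can reach an edge. Hence $(NM)^{-1}\Tr(H/t_N)^k\to\int_0^1\tr h(s)^k\,ds$. The spectra are uniformly bounded, so the moments determine the limit.

The support of \eqref{eq:IDS} is a single interval. Indeed, $\|h(s)\|$ is continuous and vanishes at the horizon, and $\pm\|h(s)\|$ belong to the spectrum of $h(s)$. Every $E$ with $|E|\le\max_s\|h(s)\|$ therefore lies in the spectrum of some $h(s_0)$. For a continuous bump $f\ge0$ at $E$, the function $\tr f(h(s))$ is continuous in $s$ and positive at $s_0$, so its integral is positive.

The limiting butterfly therefore has no gaps. The flat gaps remain visible in the density of states. For $X\ll r_h$ we have $\varrho\to1$, and the density at $E>0$ becomes $\int_E^\infty dn(\ep)/\ep$, where $n$ is the integrated density of states of $h(1)$. This density is constant across each gap of $h(1)$.

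\subsection{Magnetic response}

In the fine-lattice limit $S$ converges to a number $S_\infty$ that obeys
\begin{equation}
 \boxed{\;\frac{\sqrt2}{80}\,\frac{g^2}{(1+g)^4}\;\le\;S_\infty\;\le\;C\,\frac{g^2}{(1+g)^4}\;}
 \qquad\text{for all }g>0 .
 \label{eq:Slaw}
\end{equation}
The constant $C$ depends only on an upper bound for $X/r_h$.

We first identify the limit. We have $\|H\|\le2(1+g)t_N$, and at $\alpha=0$ a slowly varying wave packet near the outer edge saturates this bound asymptotically. Thus $E_{\rm bw}/t_N\to2(1+g)$. Let $Q_\alpha(\eta)$, $0<\eta<1$, be the quantile function of $\mathcal N_\alpha$. The sorted levels of $H/t_N$ converge to it for almost every $\eta$, and bounded convergence gives
\begin{equation}
 S_\infty=\frac1{2(1+g)}\int_0^1d\eta\;\std_\alpha Q_\alpha(\eta).
 \label{eq:Sinf}
\end{equation}

The lower bound follows from the fourth moment. Among closed walks of length four, only the eight that circle a plaquette depend on $\alpha$. Each has amplitude $g^2s^4$, so
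\begin{equation}
 \int_0^1Q_\alpha(\eta)^4\,d\eta=\text{const}+\tfrac85\,g^2\cos2\pi\alpha .
\end{equation}
The standard deviation is subadditive, and $\std Q^4\le4[2(1+g)]^3\std Q$ because $|Q|\le2(1+g)$. Hence $8g^2/(5\sqrt2)\le4[2(1+g)]^4S_\infty$, which is the lower bound.

The upper bound is harder, because a weak angular hopping opens local gaps of first order in $g$. Appendix~\ref{app:A} shows that the radial average reduces the mean level shift to second order.

At fixed $X$ and $a/a_\phi$, equation \eqref{eq:Slaw} gives
\begin{equation}
 S_\infty\asymp r_h^{-4}\quad(r_h\to\infty),\qquad\qquad
 S_\infty\asymp L^{-2}\quad(L\to\infty).
\end{equation}
The function $g^2/(1+g)^4$ peaks at the Aubry--Andr\'e self-dual value $g=1$. The full-exterior scan of \cite{IO} has $a=0.1$, $N=M=48$, $8\le L\le20$ and $0.3\le r_h\le4$, which gives $0.15<g<0.67$. It lies entirely on the rising side, where this function grows with $L$ and falls with $r_h$.

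On the other side both trends reverse. Weak curvature decouples the rings and removes the flux dependence. If $La/a_\phi\gg X^2$, then raising $r_h$ from $X$ to the value where $g=1$ \emph{increases} $S_\infty$, by a factor of order $(La/a_\phi X^2)^2$.

\subsection{Aharonov--Bohm response on a finite lattice}

Write $\sum_\omega$ for $2T\sum_{l\ge0}$ over the frequencies $\omega=\omega_l=(2l+1)\pi T$, and for $\pi^{-1}\int_0^\infty d\omega$ at $T=0$. The product formula for $\cosh$ and the identity $\pi|E|=\int_0^\infty\log(1+E^2/\omega^2)\,d\omega$ give
\begin{equation}
 F=\text{const}-\sum_\omega\log\big|\det(1+iH/\omega)\big| .
 \label{eq:Fdet}
\end{equation}
We factorize the determinant in the angular variable, in the spirit of transfer-matrix duality \cite{Molinari}.

\paragraph{Arbitrary flux.}
With $z=e^{i\theta}$, the function $z^N\det(H(\theta)-i\omega)$ is a polynomial with $2N$ nonzero roots $\zeta_j$. For complex $\theta$, the anti-Hermitian part of $H(\theta)$ has norm at most $2a_\phi^{-1}w(X)\sinh|\im\theta|$. As in the Combes--Thomas argument \cite{CT}, there is no root where this is smaller than $\omega$.

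The product of $|z-\zeta_j|$ over the allowed $\theta$ equals $|e^{-i\vartheta}-\zeta_j^M|$. Its logarithmic derivative in $\vartheta$ is at most $(e^{M|\log|\zeta_j||}-1)^{-1}$ in modulus. Hence, for every $\alpha$ and every $T>0$,
\begin{equation}
 |I|\le4NT\sum_{l\ge0}\frac1{e^{My_l}-1},\qquad
 \sinh y_l=\frac{\pi\omega_l}{M\,w(X)} .
 \label{eq:allflux}
\end{equation}
We will see that the Hawking temperature in lattice units is $T=\kappa/\pi$. There $My_0\to\pi r_h\,r(X)/(LX)\ge\pi r_h/L$ as $M\to\infty$. At this temperature the current per ring is exponentially small in $r_h/L$, uniformly in the magnetic flux.

\paragraph{Half flux.}
The Aharonov--Bohm curves of \cite{IO} are taken at $\alpha=\frac12$, where we can reach $T=0$. Let $J$ be the radial hopping matrix, $W=\mathrm{diag}(w_n)$ and $\Xi=\mathrm{diag}((-1)^n)$. Then $H(\theta)=J-2a_\phi^{-1}\sin\theta\;\Xi W$, and
\begin{equation}
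 \frac{\det(H(\theta)-i\omega)}{\det(J-i\omega)}=\det\Big(1+\frac{i\sin\theta}{a_\phi}K\Big),
 \qquad K=2i\,W^{1/2}(J-i\omega)^{-1}\Xi\,W^{1/2}.
\end{equation}
Since $\Xi J=-J\Xi$, the matrix $K$ is Hermitian. It is also invertible. Denote its singular values by $1/p_j(\omega)$, with $p_0\le\dots\le p_{N-1}$.

If $\sinh y=a_\phi p$, then $|1\pm i\sin\theta/(a_\phi p)|$ is a constant multiple of $|1-e^{-2y}e^{2i\theta}|$. As $\theta$ runs over its allowed values, $e^{2i\theta}$ runs twice over the $(M/2)$-th roots of $e^{-i\vartheta}$. Equation \eqref{eq:Fdet} therefore becomes the exact formula
\begin{equation}
 F-\overline F=-\sum_\omega\sum_j\log\big(1-2q_j\cos\vartheta+q_j^2\big),
 \qquad q_j=e^{-M\arsinh(2\pi p_j/M)} .
 \label{eq:exact}
\end{equation}
All $q_j$ lie in $(0,1)$, so all channels contribute to the current with the same sign. The minimum is at $\vartheta=\pi$, consistent with Lieb's flux-phase theorem \cite{Lieb}. The stiffness is
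\begin{equation}
 D=\frac2\pi\int_0^\infty d\omega\sum_j\frac{q_j}{(1\mp q_j)^2},
 \label{eq:D}
\end{equation}
with the upper sign for Ramond and the lower sign for Neveu--Schwarz.

Clearly $\|K\|\le2w(X)/\omega$. Appendix~\ref{app:B} proves the Hilbert--Schmidt bound $\|K\|_{\rm HS}\le28Y$. On every lattice we thus have
\begin{equation}
 Yp_j(\omega)\ge\max\Big\{\frac{\sqrt{j+1}}{28},\ \frac{\omega}{2\kappa}\Big\}.
 \label{eq:pbound}
\end{equation}

\subsection{Aharonov--Bohm response in the continuum limit}

We keep $\alpha=\frac12$ and put $\Omega=\omega/2$ and $r_*=-\sigma(x)\in(-\infty,0]$. Appendix~\ref{app:B} proves that, for each $\omega>0$, the $p_j(\omega)$ converge to the ordered moduli of the real eigenvalues $p$ of
\begin{equation}
 \frac{du}{dr_*}=(\Omega-pw)\,v,\qquad \frac{dv}{dr_*}=(\Omega+pw)\,u,
 \qquad u\big|_{r_*=0}=0,\quad (u,v)\text{ bounded}.
 \label{eq:ODE}
\end{equation}

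This limit may be taken inside \eqref{eq:exact}. The exponent $M\arsinh(2\pi p/M)$ increases with $M$, so $q_j\le(1+\pi p_j/2)^{-4}$. By \eqref{eq:pbound}, the $q_j$ then stay uniformly below $1$ and are dominated by a multiple of $(1+\sqrt j+\omega)^{-4}$. Hence, for every $T\ge0$, the function $F-\overline F$ and all its $\vartheta$-derivatives converge. The limit is \eqref{eq:exact} with $q_j=e^{-2\pi p_j}$.

The massless Dirac operator of \cite{IO} at angular momentum $\ell$ is unitarily equivalent to $-i\sigma_x\partial_{r_*}-\ell w\sigma_y$. In the eigenbasis of $\sigma_y$, system \eqref{eq:ODE} is its eigenvalue equation at energy $i\omega/2$ and $\ell=\pm ip$, with a bag boundary condition. The single-band model thus reproduces the cycle response of two Dirac fermions, one from each of $\theta\approx0$ and $\theta\approx\pi$. Lattice energies are twice the Dirac energies, so the Hawking temperature $\kappa/2\pi$ corresponds to $T=\kappa/\pi$.

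Below we use Levinson's theorem \cite{CL}: an integrable perturbation of a constant linear system with distinct eigenvalues has a basis of solutions asymptotic to the unperturbed exponentials. Since $\int w\,dr_*=Y<\infty$, the bounded solution in \eqref{eq:ODE} is unique up to scale and behaves as $e^{\Omega r_*}(1,1)$ at the horizon.

\paragraph{Full exterior.}
For $X=\infty$ set $y=\kappa r_*$, $\mu=\Omega/\kappa$ and $P=pL/r_h$. Then $w=1/(L\cosh y)$. Extended to all real $y$, the system is the one solved by Satsuma and Yajima \cite{SY}. In the variable $\zeta=\frac12(1+\tanh y)$, the function $f=e^{-\mu y}(u+v)$ obeys
\begin{equation}
 \zeta(1-\zeta)f''+(\mu+\tfrac12-\zeta)f'+P^2f=0 .
\end{equation}
The solution that decays at the horizon is $f={}_2F_1(P,-P;\mu+\frac12;\zeta)$, and
\begin{equation}
 f(1)=\frac{\Gamma(\mu+\frac12)^2}{\Gamma(\mu+\frac12-P)\,\Gamma(\mu+\frac12+P)} .
\end{equation}
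It also decays as $y\to+\infty$ exactly when $f(1)=0$, that is, when $|P|=\mu+j+\frac12$ with $j=0,1,\dots$

The system is invariant under $(u,v)(y)\mapsto(-u,v)(-y)$. Decay at both ends is therefore equivalent to $u(0)=0$ or $v(0)=0$. The map $P\mapsto-P$ exchanges $u$ and $v$, so for each $j$ exactly one sign of $P$ gives $u(0)=0$. Hence
\begin{equation}
 p_j(\omega)=\frac{r_h}{L}\Big(j+\frac12\Big)+\frac{L\omega}{2},\qquad j=0,1,2,\dots
 \label{eq:pj}
\end{equation}
Expanding the logarithm in \eqref{eq:exact} and summing over $j$ and $\omega$ gives
\begin{equation}
 \boxed{\;F-\overline F=T\sum_{n\ge1}\frac{\cos n\vartheta}{n\,\sinh(\pi nr_h/L)\,\sinh(\pi^2nLT)}\;}
 \label{eq:closed}
\end{equation}
and, at zero temperature,
\begin{equation}
 E_{\rm GS}-\overline E_{\rm GS}=\frac1{\pi^2L}\sum_{n\ge1}\frac{\cos n\vartheta}{n^2\sinh(\pi nr_h/L)},
 \qquad
 D=\frac1{\pi^2L}\sum_{n\ge1}\frac{(\pm1)^{n+1}}{\sinh(\pi nr_h/L)} .
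\end{equation}
In both sectors $D\sim(2/\pi^2L)\,e^{-\pi r_h/L}$ for $r_h\gg L$. By \eqref{eq:pj}, every $q_j$ decreases with $r_h$. The stiffness, and $|I|$ at any $\vartheta\notin\pi\mathbb Z$, are therefore strictly decreasing for all $r_h>0$.

At the Hawking temperature \eqref{eq:closed} becomes
\begin{equation}
 e^{-(F-\overline F)/T}=\prod_{j,l\ge0}\big|1-e^{i\vartheta}e^{-2\pi(1+j+l)r_h/L}\big|^4 .
\end{equation}
This is the familiar product form of the BTZ one-loop determinant \cite{DHS,DD}, for two twisted Dirac fields of conformal dimension one. It provides an independent check on the limit.

\paragraph{Finite window.}
For any $X$ with $Y\le1$, the continuum stiffness obeys
\begin{equation}
 \boxed{\;c\,\kappa Y\,e^{-\pi^2/(2Y)}\;\le\;D\;\le\;C\,\kappa\,e^{-\pi^2/(2Y)}\;}
 \label{eq:window}
\end{equation}
in both sectors, with absolute constants $c,C>0$.

To prove this, let $\frac\pi4+\varphi$ be the polar angle of the bounded solution $(u,v)$. Then
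\begin{equation}
 \frac{d\varphi}{dr_*}=pw-\Omega\sin2\varphi,\qquad\varphi(-\infty)=0,
 \label{eq:prufer}
\end{equation}
and $p$ is an eigenvalue exactly when $\varphi(0)\in\frac\pi4+\pi\mathbb Z$. As long as $|\varphi|\le\frac\pi2$, the second term pushes $\varphi$ towards zero, so $|\varphi|\le|p|\,Y(x)$ with $Y(x)=(L/r_h)\arctan(x/r_h)$. Every eigenvalue therefore has $|p|Y\ge\pi/4$.

Let $m_j(\omega)$ be the larger of $\pi/4$ and the right side of \eqref{eq:pbound}. For $Y\le1$,
\begin{equation}
 q_j\le e^{-2\pi m_j/Y}\le e^{-\pi^2/(2Y)}\,e^{-2\pi(m_j-\pi/4)} .
\end{equation}
Inserting this in \eqref{eq:D} gives the upper bound.

For the lower bound take $\omega\le\kappa Y/\pi$, and define $\hat p$ by $\hat pY(1-\pi\Omega/\kappa)=\pi/4$. Then $\hat pY\le\frac\pi4(1+Y)\le\frac\pi2$, so at $p=\hat p$ we have $0\le\varphi\le\hat pY(x)$ throughout. The substitution $x=r_h\tan\psi$ gives
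\begin{equation}
 \int Y(x)\,dr_*=\frac{L}{\kappa r_h}\int_0^{\arctan(X/r_h)}\frac{\psi\,d\psi}{\sin\psi}\le\frac{\pi Y}{2\kappa}.
\end{equation}
Integrating \eqref{eq:prufer} with $\sin2\varphi\le2\hat pY(x)$ now yields $\varphi(0)\ge\pi/4$. By continuity in $p$ there is an eigenvalue in $(0,\hat p]$. Thus $q_0\ge e^{-\pi^2/2}e^{-\pi^2/(2Y)}$ on a frequency interval of length $\kappa Y/\pi$, and \eqref{eq:D} gives the lower bound.

In a fixed window, as used in \cite{IO}, we have $Y\simeq LX/r_h^2$ for large $r_h$. The suppression is then Gaussian, with $\log D\sim-\pi^2r_h^2/(2LX)$. The conformal length plays a similar role in transport through undoped graphene \cite{RRW}.

\section{Conclusion}\label{sec:conclusion}

We have replaced the numerical trends of \cite{IO} by sharp laws. The magnetic response is of order $g^2/(1+g)^4$. It decays as $r_h^{-4}$, and it is not monotonic in $L$ or, for large $L$, in $r_h$. At half flux the Aharonov--Bohm stiffness decays exponentially in the inverse conformal length. On the full exterior it has a closed form and is strictly monotonic in $r_h$.

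These laws also refine the proposed mechanism. The redshift factor $x/L$ cancels from both $g$ and $Y$, so the decay rates are set by the shape of the spatial cylinder. The vanishing of the redshift factor at the horizon has two other effects. It closes the gaps of the butterfly, and it erases the inner lattice boundary condition, which fixes the coefficient in the exponent of \eqref{eq:window}.

Some questions remain open. The law \eqref{eq:Slaw} concerns the fine-lattice limit and determines $S_\infty$ only up to constants. Away from half flux we have only the thermal bound \eqref{eq:allflux}, and the zero-temperature decay rate is unknown. Rotating backgrounds are a natural next case.

\appendix

\section{Upper bound on the flux sensitivity}\label{app:A}

Here $\|\cdot\|_p$ is the $L^p$ norm in $\alpha\in[0,1]$, and $\int_k=\int_0^{2\pi}dk/2\pi$. Constants depend only on an upper bound for $X/r_h$.

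\subsection{Reduction to weak coupling}

Let $h_\gamma=U+U^\dagger+\gamma Z$ with $Z=V+V^\dagger$, and let $\gamma_0=\min(g,1/g)$. For $g\le1$ we have $h(s)=A(s)h_{\gamma(s)}$ with $A=s\varrho$ and $\gamma=g/\varrho^2$. For $g>1$ we rotate $\mathbb Z^2$ by a right angle and divide all energies by $g$. This gives the same form with $A=s/\varrho$ and $\gamma=\varrho^2/g$. In both cases
\begin{equation}
 A(0)=0,\quad A(1)=1,\quad c\le A'\le C,\quad|A''|\le C,\quad\gamma+|\gamma'|\le C\gamma_0 .
\end{equation}
Let $\mathcal N_*$ and $Q_*$ be the distribution and quantile functions for $\gamma\equiv0$. They do not depend on $\alpha$. By \eqref{eq:Sinf} it suffices to prove
\begin{equation}
 \int_0^1\|Q_\alpha(\eta)-Q_*(\eta)\|_2\,d\eta\le C\gamma_0^2 .
 \label{eq:goal}
\end{equation}
Since $S_\infty\le1$, we may assume that $\gamma_0$ is small, and in particular that $\gamma(s)\le1/16$.

Let $n(\ep,\gamma)=\tr\mathbf 1(h_\gamma\le\ep)$ and $\delta n=n(\ep,\gamma)-n(\ep,0)$. The integrated density of states of an ergodic discrete Schr\"odinger operator is continuous in the energy \cite{DS}, so $n$ is continuous in $\ep$. The min-max principle gives
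\begin{equation}
 n(\ep-2|\gamma-\gamma_1|,\gamma_1)\le n(\ep,\gamma)\le n(\ep+2|\gamma-\gamma_1|,\gamma_1).
 \label{eq:weyl}
\end{equation}
Hence $n$ is jointly continuous, and $|Q_\alpha-Q_*|\le C_0\gamma_0$ for some $C_0\ge1$.

We work with the second-order spectral shift
\begin{equation}
 \Psi(\ep,\gamma)=\tr(\ep-h_\gamma)_+-\tr(\ep-h_0)_+,\qquad\partial_\ep\Psi=\delta n .
\end{equation}
It is convex in $\gamma$, and it is even in $\gamma$ by the symmetry $V\to-V$. Thus $\Psi\ge0$. The symbol $\partial_\gamma$ denotes either one-sided derivative.

\subsection{A bound at all energies}

We use an identity familiar from perturbations of a Fermi sea, see for example \cite{FLLS}. Let $P_\gamma=\mathbf 1(h_\gamma<\ep)$, $\Pi=P_\gamma-P_0$ and $\xi=h_0-\ep$. With $U=e^{ik}$ we have $\xi(k)=2\cos k-\ep$. From $\Pi^2=P_0^\perp\Pi P_0^\perp-P_0\Pi P_0$ and $\tr ZP_0=0$ we get
\begin{equation}
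 \Psi=-\tr|\xi|\Pi^2-\gamma\tr Z\Pi .
\end{equation}
Expand $\Pi=\sum_m\Pi_m(k)V^m$, and average the two forms $\Pi\Pi^\dagger$ and $\Pi^\dagger\Pi$ of $\Pi^2$. This gives
\begin{equation}
 \tr|\xi|\Pi^2=\frac12\sum_m\int_k\Delta_m|\Pi_m|^2,\qquad
 \Delta_m=|\xi(k)|+|\xi(k-2\pi m\alpha)| .
\end{equation}
Also $\tr Z\Pi=\int_k(\Pi_1+\Pi_{-1})$. Completing the square for $m=\pm1$, and then using convexity between $\gamma$ and $2\gamma$, we find
\begin{equation}
 0\le\Psi\le\gamma^2\chi,\qquad0\le\partial_\gamma\Psi\le4\gamma\chi,\qquad\chi=\int_k\frac1{\Delta_1}.
 \label{eq:chi}
\end{equation}
Moreover,
\begin{equation}
 \|\chi\|_4\le C\,|\ep^2-4|^{-1/2}.
 \label{eq:chi4}
\end{equation}
For $|\ep|>2$ this follows from $\Delta_1\ge|\xi|$. For $\ep=2\cos k_0$, concavity of the sine gives $|\xi(k)|\ge|k-k_0|\sin k_0$ on $[0,\pi]$. Hence $\int_k|\xi|^{-b}\le C_b(\sin k_0)^{-b}$ for $0<b<1$. Now use $\Delta_1\ge|\xi(k)|^{7/8}|\xi(k-2\pi\alpha)|^{1/8}$ and Minkowski's inequality:
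\begin{equation}
 \|\chi\|_4\le\int_k|\xi|^{-7/8}\,\Big(\int_k|\xi|^{-1/2}\Big)^{1/4}\le\frac{C}{\sin k_0}.
\end{equation}

\subsection{A finer bound at the band centre}

Let $|\ep|\le1$, $\gamma\le1/8$, $z=\ep+i\omega$ and $R=(h_0-z)^{-1}$. Put $m(z)=\tr[(h_\gamma-z)^{-1}-R]$. The identity $|x|=\frac2\pi\int_0^\infty x^2(x^2+\omega^2)^{-1}d\omega$ gives
\begin{equation}
 \Psi=-\frac1\pi\int_0^\infty\omega\,\im m(\ep+i\omega)\,d\omega .
 \label{eq:Psim}
\end{equation}
Odd orders in $Z$ have zero trace, so the resolvent identity gives exactly
\begin{equation}
 m=\gamma^2m_2+\gamma^4m_4,\qquad
 m_2=\sum_\pm\int_kR(k)^2R(k\pm2\pi\alpha),\qquad
 m_4=\tr RZRZ(h_\gamma-z)^{-1}ZRZR .
\end{equation}
By Cauchy--Schwarz, $|m_4|\le4\omega^{-1}\sum_\pm\int_k|R(k)|^2|R(k\pm2\pi\alpha)|^2$. For $b>1$ we have $\int_k|R|^b\le C_b\,\omega^{1-b}$. Minkowski's inequality then gives
\begin{equation}
 \|m_2\|_4\le C\omega^{-7/4},\qquad\|\partial_\ep m_2\|_4\le C\omega^{-11/4},\qquad\|m_4\|_4\le C\omega^{-15/4}.
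\end{equation}
Also $|m_2|\le2\omega^{-3}$. The quantity $\ell_\alpha=-\pi^{-1}\int_0^\infty\omega\,\im m_2(i\omega)\,d\omega$ therefore has $\|\ell_\alpha\|_4\le C$.

For small $\omega$ we use instead
\begin{equation}
 \omega\,\im m=-\int\delta n(x,\gamma)\,\partial_x\frac{\omega^2}{(x-\ep)^2+\omega^2}\,dx=O(\gamma).
\end{equation}
This holds because \eqref{eq:weyl} gives $|\delta n|\le C\gamma$ for $|x|\le\frac32$ and $\int|\delta n|\,dx\le4\gamma$. Splitting \eqref{eq:Psim} at $\omega_c=\gamma^{12/11}$, we obtain
\begin{align}
 \|\Psi-\gamma^2\ell_\alpha\|_4
 &\le C\Big[\gamma\omega_c+\gamma^2\omega_c^{1/4}+\gamma^4\omega_c^{-7/4}
 +\gamma^2\!\int_0^\infty\!\min\big(\omega^{-3/4},|\ep|\omega^{-7/4}\big)d\omega\Big]\notag\\
 &\le C\gamma^2(|\ep|+\gamma)^{1/11}.
\end{align}

By convexity, $\partial_\gamma\Psi$ lies between the difference quotients of $\Psi$ over $[(1-b)\gamma,\gamma]$ and $[\gamma,(1+b)\gamma]$. Choose $b=\frac12(|\ep|+\gamma)^{1/22}$. For $\gamma\le1/16$ both quotients then equal $2\gamma\ell_\alpha+O(b\gamma)$ in $L^4$.

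Set $\widetilde\Psi=\Psi-\gamma^2\ell_\alpha$ and $\delta=1/22$. Using \eqref{eq:chi} and \eqref{eq:chi4} for $|\ep|>1$, we conclude that for all $\ep\ne\pm2$ and $\gamma=\gamma(s)$,
\begin{equation}
 \|\widetilde\Psi\|_4+\gamma_0\|\partial_\gamma\widetilde\Psi\|_4\le C\gamma_0^2\,\varpi(\ep),\qquad
 \varpi(\ep)=(|\ep|+\gamma_0)^\delta\big(1+|\ep^2-4|^{-1/2}\big).
 \label{eq:varpi}
\end{equation}

\subsection{The radial average}

Fix $0<E<2$. Put $\ep(s)=E/A(s)$, $G(s)=\widetilde\Psi(\ep(s),\gamma(s))$ and $\tau=-1/\ep'=A^2/(EA')$. Then $\tau(0)=0$ and $\tau+|\tau'|\le C/\ep(s)$. The function $G$ is locally Lipschitz, and it equals $-\gamma^2\ell_\alpha$ near $s=0$. Almost everywhere $G'=\ep'\delta n+\gamma'\partial_\gamma\widetilde\Psi$. Integration by parts gives
\begin{equation}
 \mathcal N_\alpha(E)-\mathcal N_*(E)=\int_0^1\delta n\,ds
 =-\tau(1)G(1)+\int_0^1\big(\tau'G+\tau\gamma'\partial_\gamma\widetilde\Psi\big)\,ds .
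\end{equation}
Use \eqref{eq:varpi} and $|ds|\le CE\,\ep^{-2}|d\ep|$. The $L^4$ norm of the right side is then at most $C\gamma_0^2\big[\varpi(E)/E+E\int_E^\infty\varpi(\ep)\,\ep^{-3}d\ep\big]$. With the symmetry $E\to-E$, this proves
\begin{equation}
 \|\mathcal N_\alpha(E)-\mathcal N_*(E)\|_4\le C\gamma_0^2\,\frac{(|E|+\gamma_0)^\delta}{|E|\sqrt{2-|E|}},\qquad0<|E|<2 .
 \label{eq:Nbound}
\end{equation}

\subsection{From the distribution to the levels}

Since $A'\asymp1$, the density of $\mathcal N_*$ satisfies
\begin{equation}
 \rho_*(E)=\frac1\pi\int_{2A(s)>|E|}\frac{ds}{\sqrt{4A(s)^2-E^2}}\asymp\arcosh\frac2{|E|}\ge c\sqrt{2-|E|}.
\end{equation}
Write $E=Q_*(\eta)$, so that $d\eta=\rho_*dE$, and let $\Delta Q=Q_\alpha(\eta)-E$. If $\pm\Delta Q>y$, then for every $0<y'\le y$,
\begin{equation}
 |\mathcal N_\alpha(E\pm y')-\mathcal N_*(E\pm y')|\ge|\mathcal N_*(E\pm y')-\mathcal N_*(E)| .
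\end{equation}
Markov's inequality and \eqref{eq:Nbound} therefore bound the measure $\mathcal P(y)$ of the set of $\alpha$ with $|\Delta Q|>y$. Only $y\le C_0\gamma_0$ matters. There are three regions.

\emph{Edges, $2-|E|\le2C_0\gamma_0$.} This region has $\eta$-measure $O(\gamma_0^{3/2})$. It contributes $O(\gamma_0^{5/2})$ to \eqref{eq:goal}.

\emph{Centre, $|E|\le2C_0\gamma_0$.} For each sign choose $y'\in[y/2,y]$ with $|E\pm y'|\ge y/4$. Then $\mathcal P(y)\le(C\gamma_0^{2+\delta}/y^2)^4$, so $\|\Delta Q\|_2\le C\gamma_0^{1+\delta/2}$. This region has measure $O(\gamma_0|\log\gamma_0|)$ and contributes $o(\gamma_0^2)$.

\emph{Remaining energies.} Take $y'=y$. Then $\mathcal P(y)\le(y_E/y)^4$ with $y_E=C\gamma_0^2|E|^{\delta-1}/(2-|E|)$, so $\|\Delta Q\|_2\le\sqrt2\,y_E$. The function $\rho_*(E)|E|^{\delta-1}/(2-|E|)$ is integrable, and the contribution is $O(\gamma_0^2)$.

This proves \eqref{eq:goal}, and with it the upper bound in \eqref{eq:Slaw}.

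\section{The radial Green function and its continuum limit}\label{app:B}

\subsection{Explicit kernel}

Define $d_{N-1}=1/t_N$ and $d_{n-1}d_n=1/t_n^2$. The sequence $t_n$ is increasing and log-concave, and $t_{n+1}/t_n\le(1+1/n)^2\le4$. Downward induction, using $t_{n-1}t_{n+1}\le t_n^2$, gives
\begin{equation}
 \frac1{t_{n+1}}\le d_n\le\frac1{t_n},\qquad\frac1{16}\le\frac{d_n}{d_{n-1}}\le1\qquad(n\ge1),\qquad d_0\le\frac4{t_1}.
 \label{eq:d}
\end{equation}
The weights $b_n=w_nd_n$ then obey
\begin{equation}
 b_n\le\frac{3aL}{2\,r(na)^2}\quad(n\ge1),\qquad b_0\le\frac{2aL}{r_h\,r(a)}\le2Y,\qquad\sum_nb_n\le\frac72\,Y .
 \label{eq:b}
\end{equation}

The solutions of $(J-i\omega)\psi=0$ that satisfy the left and right boundary conditions are $(-i)^n\sqrt{d_n}\,f_n$ and $i^n\sqrt{d_n}\,\tilde f_n$, where
\begin{equation}
\begin{aligned}
 f_{n+1}-f_{n-1}&=\omega d_nf_n,& f_{-1}&=0,& f_0&=1,\\
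 \tilde f_{n-1}-\tilde f_{n+1}&=\omega d_n\tilde f_n,\qquad&\tilde f_N&=0,\quad&\tilde f_{N-1}&=1 .
\end{aligned}
\label{eq:rec}
\end{equation}
Both sequences are nonnegative, and $\tilde f$ decreases along each sublattice. The Wronskian $f_{n+1}\tilde f_n+f_n\tilde f_{n+1}$ is constant and equals $f_N$.

For $n\le m$ the Green function is $(J-i\omega)^{-1}_{nm}=i^{\,1+m-n}\sqrt{d_nd_m}\,f_n\tilde f_m/f_N$. After conjugation by $\mathrm{diag}(i^n)$, the matrix $K$ is real and symmetric, with
\begin{equation}
 K_{nm}=2(-1)^{n+1}\sqrt{b_nb_m}\;\frac{f_n\tilde f_m}{f_N},\qquad n\le m .
 \label{eq:Knm}
\end{equation}

\subsection{Uniform bound}

We claim that $f_n\tilde f_m\le4f_N$ for $n\le m$. If $m-n$ is odd, then $f_n\tilde f_m\le f_n\tilde f_{n+1}\le f_N$. If $m-n$ is even, it suffices to bound $f_n\tilde f_n$.

For odd $n$ we show by induction that $f_n\le4f_{n+1}$. This holds at $n=-1$. If it holds at $n-2$, then \eqref{eq:rec} and \eqref{eq:d} give
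\begin{equation}
 \frac{f_{n+1}}{f_n}=\omega d_n+\frac1{\omega d_{n-1}+f_{n-2}/f_{n-1}}
 \ge\frac14+\omega\Big(d_n-\frac{d_{n-1}}{16}\Big)\ge\frac14 .
\end{equation}
The same induction, run downward from $n=N$, gives $\tilde f_n\le4\tilde f_{n-1}$ for even $n$. In either case $f_n\tilde f_n$ is at most four times one term of the Wronskian, which proves the claim. With \eqref{eq:b} and \eqref{eq:Knm} we get $\|K\|_{\rm HS}\le8\sum_nb_n\le28Y$.

\subsection{Convergence}

Fix $\omega>0$ and a cutoff $x_c>0$. For $x_n\ge x_c$, equation \eqref{eq:d} gives $d_n=(a/v_x(x_n))(1+O(a/x_c))$. The sum of these $d_n$ stays bounded, also when $X=\infty$, and their maximum tends to zero. Two steps of \eqref{eq:rec} have the transfer matrix $1+\omega d_n\sigma_x+o(d_n)$. Products of these matrices therefore converge, uniformly on $x\ge x_c$, to $\exp(\Omega\,\Delta r_*\,\sigma_x)$, where $\Delta r_*$ is the optical distance covered.

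Let $x_m\to x>0$, and let $e\in\{0,1\}$ be the parity of $m$. Propagating from the outer edge gives
\begin{equation}
 \tilde f_m\to\phi_e(x),\qquad\phi_0=\sinh\Omega\sigma,\qquad\phi_1=\cosh\Omega\sigma .
\end{equation}

For $f$, the only information we need from the region $x<x_c$ is positivity. At $x_c$ a pair of consecutive values has the form $c_+(1,1)+c_-(1,-1)$ with $|c_-|\le c_+$. Hence, for $x_n\to x>x_c$ and small $a$,
\begin{equation}
 \frac{f_n}{f_N}=\frac{e^{\Omega(\sigma(x_c)-\sigma(x))}+O(1)}{e^{\Omega\sigma(x_c)}+O(1)},
\end{equation}
where both $O(1)$ terms are at most $2$ in modulus. Since $\sigma(x_c)\to\infty$ as $x_c\to0$, it follows that $f_n/f_N\to e^{-\Omega\sigma(x)}$.

Embed $\mathbb C^N$ in $L^2((0,\infty);\mathbb C^2)$ by sending site $2l+e$ to the normalized indicator of $[2la,2(l+1)a)$ in component $e$. The kernel of $K$ is then $K_{nm}/2a$. Since $b_n/a\to\beta(x)\equiv L/r(x)^2$, it converges almost everywhere to the symmetric kernel supported in $(0,X)^2$ with
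\begin{equation}
 \mathcal K_{ee'}(x,x')=(-1)^{e+1}\sqrt{\beta(x)\beta(x')}\;e^{-\Omega\sigma(x)}\phi_{e'}(x'),\qquad x<x' .
\end{equation}
For $a\le r_h$, the uniform bound and \eqref{eq:b} dominate the kernel by a multiple of $\sqrt{\beta(x)\beta(x')}$, which is square integrable. Thus $K\to\mathcal K$ in Hilbert--Schmidt norm, and each singular value converges.

It remains to identify the spectrum of $\mathcal K$. For the vector $\sqrt\beta\,(u,-v)$, the equation with eigenvalue $1/p$ reads
\begin{equation}
 u=-p\big(\phi_0\mathcal A+e^{-\Omega\sigma}\mathcal B\big),\qquad
 v=p\big(\phi_1\mathcal A-e^{-\Omega\sigma}\mathcal B\big),
 \label{eq:int}
\end{equation}
where $\mathcal A=\int_0^x\beta\,e^{-\Omega\sigma}(u+v)\,dx'$ and $\mathcal B=\int_x^X\beta\,(\phi_0u-\phi_1v)\,dx'$. The right sides are bounded, and the first vanishes at $x=X$. Differentiating, with $\beta\,dx=w\,dr_*$ and $\phi_0+\phi_1=e^{\Omega\sigma}$, gives \eqref{eq:ODE}.

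Conversely, let $(u,v)$ solve \eqref{eq:ODE}. The difference between the two sides of \eqref{eq:int} is a bounded solution of the $p=0$ system whose first component vanishes at $X$. Such a solution is a multiple of the unbounded vector $(\phi_0,-\phi_1)$, so it is zero. The nonzero eigenvalues of $\mathcal K$ are therefore exactly the numbers $1/p$ from \eqref{eq:ODE}, and each is simple.

\end{document}
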